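\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\G}{\mathfrak{G}}
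\newcommand{\U}{\mathfrak{U}}
\newcommand{\inv}{^{-1}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\charact}{char}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{L}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Amalgams of unipotent groups over infinite fields]{Amalgams of unipotent groups over infinite fields\\ and their nilpotent quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace and Marquis showed that, in $2$-spherical type and over $\QQ$, the KMS group and the positive unipotent subgroup of the minimal Kac--Moody group have the same Lie ring, namely the positive part of the Kac--Moody algebra. We prove that the two Lie rings agree over every infinite field. We then determine, among all generalised Cartan matrices and all infinite fields, exactly when the Lie ring and the pro-nilpotent completion are the expected ones. In characteristic zero, we also compute the Lie ring in all remaining cases.
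\end{abstract}

\maketitle

\begin{flushright}
\begin{minipage}[t]{0.55\linewidth}\itshape\small
\dots il n'est pas de pointe plus acérée que celle de l'Infini.

\vspace{2mm}

\hfill\upshape C. Baudelaire, \emph{Le Spleen de Paris}, 1869.
\end{minipage}
\end{flushright}

\section{Introduction}

\subsection{Lie rings of unipotent Kac--Moody groups}

Let $A=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix (GCM), let $M_A:=\max_{i\neq j}|a_{ij}|$, and let $\KK$ be a field. The positive real root groups of the minimal Kac--Moody group $\G_A(\KK)$ generate a group $\U^+_A(\KK)$. It embeds in the pro-unipotent group $\U^{ma+}_A(\KK)$ of Mathieu and Rousseau, whose graded Lie algebra is the positive part $\n^+_{A,\KK}$ of the Kac--Moody algebra. If $A$ is $2$-spherical, the amalgam of the standard rank $2$ subgroups of $\U^+_A(\KK)$ is the \textbf{Kac--Moody--Steinberg} (KMS) \textbf{group} $\UU_A(\KK)$.

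For a group $H$ with lower central series $(\gamma_n(H))_{n\geq1}$, let $\Lie(H):=\bigoplus_n\gamma_n(H)/\gamma_{n+1}(H)$ be its \textbf{Lie ring}, $\widehat H:=\varprojlim H/\gamma_n(H)$ its \textbf{pro-nilpotent completion}, and $\gamma_\infty(H):=\bigcap_n\gamma_n(H)$. There are canonical morphisms
\begin{equation}\label{eq:two}
\Lie(\UU_A(\KK))\longrightarrow\Lie(\U^+_A(\KK))\stackrel{\theta}{\longrightarrow}\n^+_{A,\KK},
\end{equation}
the second of which is defined for every $A$. The main theorem of Caprace and Marquis \cite{CM} is that both are bijective when $A$ is $2$-spherical and $\KK=\QQ$. They deduce that $\widehat\U^+_A(\QQ)\cong\U^{ma+}_A(\QQ)$, and they observe that $\theta$ is not injective over $\QQ$ in non-spherical rank $2$.

Over other fields, the results we know of concern the complete group. If $\charact\KK$ is zero or larger than $M_A$, Rousseau \cite[6.11]{Rou} showed that $\U^+_A(\KK)$ is dense in $\U^{ma+}_A(\KK)$. For finite fields of such characteristic, the generation and the lower central series of $\U^{ma+}_A(\KK)$ were studied by Capdeboscq--R\'emy \cite{CR} and Marquis \cite[\S7]{Mar19}. This bears on the surjectivity of $\theta$, but not on its kernel.

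\subsection{A triangle of real Heisenberg groups}

The proof in \cite{CM} uses that every biadditive map between rational vector spaces is bilinear. To see that this matters, take $A$ of type $\widetilde A_2$ and $\KK=\RR$. Then $\UU_A(\RR)$ is an amalgam of three real Heisenberg groups, and $\U^+_A(\RR)$ is the group of matrices in $\SL_3(\RR[t])$ that are upper unitriangular modulo $t$. We shall see that every nonzero derivation of the field $\RR$ yields a quotient of this group, nilpotent of class $3$, which does not factor through reduction modulo any power of $t$.

In affine type, such quotients are to be expected from the appearance of the module $\Omega_\KK$ of absolute K\"ahler differentials in $K_2(\KK[t]/(t^2))$, see \cite{vdK}. They turn out to exist in every non-spherical type. In $2$-spherical type, derivations are moreover the only obstruction.

\subsection{Amalgams over infinite fields}

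The first map in (\ref{eq:two}) is insensitive to the field.

\begin{thmintro}\label{thm:kernel}
Let $A$ be a $2$-spherical GCM and $\KK$ an infinite field. Then $\UU_A(\KK)\to\U^+_A(\KK)$ is surjective with kernel $\gamma_\infty(\UU_A(\KK))$. In particular, it induces isomorphisms of Lie rings and of pro-nilpotent completions.
\end{thmintro}

Our main theorem settles the second map. Recall that $\Omega_\KK=0$ if and only if $\KK$ has no nonzero derivation, that is, if and only if $\KK$ is algebraic over $\QQ$ or perfect of positive characteristic.

\begin{thmintro}\label{thm:main}
Let $A$ be any GCM and $\KK$ any infinite field.
\begin{enumerate}
\item The map $\widehat\U^+_A(\KK)\to\U^{ma+}_A(\KK)$ is an isomorphism of topological groups if and only if either $A$ is spherical, or $A$ is $2$-spherical and $\Omega_\KK=0$.
\item The map $\theta\co\Lie(\U^+_A(\KK))\to\n^+_{A,\KK}$ is an isomorphism if and only if the condition in (1) holds and $\charact\KK$ is zero or larger than $M_A$.
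\end{enumerate}
\end{thmintro}

Part (1) places no restriction on the characteristic, and $A$ need not be symmetrisable. Finite fields are not covered: our arguments rely on interpolation throughout.

Over an infinite field, $\UU_A(\KK)\to\U^+_A(\KK)$ is injective if $A$ is $3$-spherical \cite{DM}, and only then \cite[\S6]{CM}. Theorem~\ref{thm:kernel} thus has the following consequence, proved in \cite{CM} for $\KK=\QQ$.

\begin{corintro}
Let $A$ be a $2$-spherical GCM and $\KK$ an infinite field. Then $\UU_A(\KK)$ is residually nilpotent if and only if $A$ is $3$-spherical.
\end{corintro}

\subsection{Arbitrary matrices in characteristic zero}

It remains to say what the Lie ring is when Theorem~\ref{thm:main} does not identify it. We do this in characteristic zero. For $w$ in the Weyl group $W$, set $\Delta_w:=\Delta^+\cap w\Delta^-$, and let $\n_w\subseteq\n^+_{A,\KK}$ be the sum of the corresponding root spaces. Let $\ttt_A(\KK)$ be the Lie algebra \emph{over $\QQ$} generated by the real root spaces of $\n^+_{A,\KK}$, subject to the relations that hold in some $\n_w$. It is graded by the positive root lattice $Q_+$. For $J\subseteq I$, let $A_J$ be the corresponding submatrix and $W^J$ the set of shortest representatives of $W/W_J$.

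\begin{thmintro}\label{thm:zero}
Let $A$ be any GCM and $\KK$ a field of characteristic zero. Set $\ttt:=\ttt_A(\KK)$.
\begin{enumerate}
\item For all $n$, we have $\U^+_A(\KK)/\gamma_n(\U^+_A(\KK))\cong\exp(\ttt/\gamma_n(\ttt))$. Hence $\Lie(\U^+_A(\KK))\cong\bigoplus_n\gamma_n(\ttt)/\gamma_{n+1}(\ttt)$. If $A$ is $2$-spherical, this is the inductive limit of the $\n^+_{A_J,\KK}$ with $|J|\leq2$, taken in the category of Lie algebras over $\QQ$.
\item Assume that $d:=[\KK:\QQ]$ is finite. For $J\subseteq I$, set
$$\chi_J:=\prod_{\beta\in Q_+}(1-X^\beta)^{\dim_\QQ\Lie(\U^+_{A_J}(\KK))_\beta}.$$
If $i\neq j$ satisfy $a_{ij}a_{ji}\geq4$ and $I_0:=I\setminus\{i,j\}$, then, with $v(X^\beta):=X^{v\beta}$,
$$\chi_I=\chi_{I_0}+\sum_{J\in\{I\setminus\{i\},\,I\setminus\{j\}\}}\ \sum_{v\in W^J}v(\chi_J-\chi_{I_0})\prod_{\alpha\in\Delta_v}(1-X^\alpha)^d.$$
\end{enumerate}
\end{thmintro}

When $A_J$ is $2$-spherical, $\chi_J$ is the $d$-th power of the Weyl--Kac denominator, by Theorem~\ref{thm:main}. The recursion therefore gives all the multiplicities, for every GCM and every number field.

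\section{Preliminaries}

Throughout, $\KK$ is an infinite field and $I$ is finite.

\subsection{Commutators and polynomial maps}\label{ss:poly}

We write $[g,h]:=g\inv h\inv gh$ and $\Lie_n(H):=\gamma_n(H)/\gamma_{n+1}(H)$.

For a map $f$ from $\KK$ to a group $H$, set $(\partial_hf)(a):=f(a)\inv f(a+h)$. We call $f$ \textbf{polynomial} if, for some $m$, all the maps $\partial_{h_1}\cdots\partial_{h_m}f$ are trivial. If $H$ is nilpotent, the polynomial maps form a group under pointwise multiplication \cite[Theorem~3.2]{Lei}. By the Leibniz rule, the polynomial maps to the additive group of a ring form a ring.

The next observation is a variant of a device of Nesterenko and Suslin \cite{NS}.

\begin{lemma}\label{lem:poly}
A polynomial map $f\co\KK\to H$ that is trivial on $\KK^\times$ is trivial.
\end{lemma}
\begin{proof}
Choose $h_1,\dots,h_m\in\KK$ with no vanishing nonempty subsum. Then $\partial_{h_1}\cdots\partial_{h_m}f(0)$ is a product of factors $f(\sum_{s\in S}h_s)^{\pm1}$, one for each $S\subseteq\{1,\dots,m\}$. It thus equals $f(0)^{\pm1}$.
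\end{proof}

\subsection{Kac--Moody algebras}

We follow \cite{Kac} and \cite{Mar18}. The simple roots $\alpha_i$ form a basis of $Q$, and $Q_+:=\sum_i\NN\alpha_i$. We write $\height$ for the height and $s_i$ for the simple reflections. The matrix $A$ is \textbf{spherical} if $W$ is finite, and \textbf{$r$-spherical} if $A_J$ is spherical whenever $|J|\leq r$.

The Lie algebra $\n^+_\QQ=\n^+_{A,\QQ}$ has generators $e_i$ and the Serre relations $(\ad e_i)^{1-a_{ij}}e_j=0$. Let $\DD$ be the subring of its enveloping algebra generated by the $e_i^{(s)}:=e_i^s/s!$, and let $\n^+_\ZZ:=\n^+_\QQ\cap\DD$. We write $u\cdot x$ for the adjoint action of $\DD$ on $\n^+_\ZZ$, and $\DD_J$ for the subring attached to $A_J$. For a commutative ring $R$, a subscript $R$ denotes extension of scalars, and $\widehat\DD_R$ is the completion of $\DD_R$ with respect to the height. The primitive elements of the Hopf algebra $\DD_R$ form $\n^+_R$.

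\subsection{Kac--Moody groups}\label{ss:KM}

The group $\U^{ma+}_A(R)$ consists of the group-like elements of $\widehat\DD_R$. Let $\U^{ma}_n(R)$ be the subgroup of those congruent to $1$ modulo terms of height $\geq n$. Taking leading terms identifies $\bigoplus_n\U^{ma}_n(R)/\U^{ma}_{n+1}(R)$ with $\n^+_R$. We identify $\U^+_A(\KK)$ with the subgroup generated by the $x_\alpha(a)=\exp(ae_\alpha)$, for $\alpha$ positive real and $a\in\KK$, and write $x_i:=x_{\alpha_i}$. For all this, see \cite[\S\S2--3]{Rou} or \cite[\S8.5]{Mar18}.

Since $\gamma_n(\U^+_A(\KK))\subseteq\U^{ma}_n(\KK)$, the map $\theta$ is defined and $\U^+_A(\KK)$ is residually nilpotent. The map $\widehat\U^+_A(\KK)\to\U^{ma+}_A(\KK)$ is a topological isomorphism if and only if $\U^+_A(\KK)$ is dense and
\begin{equation}\label{eq:C}
\text{for each $n$ there is an $N$ with }\ \U^+_A(\KK)\cap\U^{ma}_N(\KK)\subseteq\gamma_n(\U^+_A(\KK)).
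\end{equation}

The root groups indexed by the finite set $\Delta_w$ generate a unipotent group $\U_w(\KK)$ with Lie algebra $\n_w$. It is presented by the additivity of the $x_\alpha$ and by the commutator relations, which express $[x_\beta(a),x_\gamma(b)]$ through the root groups of the roots $r\beta+s\gamma$ with $r,s\geq1$. We shall use \textbf{Tits' presentation}: the group $\U^+_A(\KK)$ is presented by the generators $x_\alpha(a)$ and the relations that hold in some $\U_w(\KK)$. See \cite{Tits} or \cite[Theorem~8.85]{AB}.

\subsection{Kac--Moody--Steinberg groups}

Let $A$ be $2$-spherical. For $|J|\leq2$, the group scheme $U_J:=\U^{ma+}_{A_J}$ is a maximal unipotent subgroup of a Chevalley group, and $\DD_J$ is its algebra of distributions. The group $\UU_A(R)$ is the inductive limit of the $U_J(R)$.

For $\lambda\in R$, the rule $x_\gamma(a)\mapsto x_\gamma(\lambda^{\height\gamma}a)$ defines an endomorphism $\pi_\lambda$ of $\UU_A(R)$. Likewise, $T:=\Hom(Q,\KK^\times)$ acts on $\UU_A(\KK)$ by $\tau(x_\gamma(a))=x_\gamma(\tau(\gamma)a)$. For every GCM, the same formulas define $\pi_\lambda$ and a $T$-action on $\U^+_A(\KK)$.

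\subsection{Leading terms}

\begin{lemma}\label{lem:extract}
Let $k$ be an infinite field, $B=\prod_{n\geq0}B_n$ a complete graded $k$-algebra, and $\Gamma$ a subgroup of $1+B_{>0}$. Let
$$f(t_0,\dots,t_r)=1+\sum_{\nu\in\NN^{r+1},\ \nu_0\geq1}b_\nu t^\nu,\qquad b_\nu\in B_{|\nu|},$$
satisfy $f(k^{r+1})\subseteq\Gamma$. If $\mu\in\NN^{r+1}$ has $\mu_0=1$, then $\Gamma$ meets $1+b_\mu+B_{>|\mu|}$.
\end{lemma}
\begin{proof}
Let $S:=(k^\times)^{r+1}$. For $\nu\neq0$, let $\epsilon_\nu\co\ZZ[S]\to k$ be the ring morphism $s\mapsto s^\nu$. The field $k$ is integral over its image, so $\ker\epsilon_\nu$ is a maximal ideal.

Suppose that $\nu\neq\mu$, $\nu_0\geq1$ and $|\nu|\leq|\mu|$. Then $\nu\neq\nu_0\mu$, so some $s\in S$ satisfies $s^\mu=1\neq s^\nu$. Hence $\ker\epsilon_\nu\neq\ker\epsilon_\mu$. We can therefore find $\xi=\sum_sn_ss\in\ZZ[S]$ with $\epsilon_\mu(\xi)=1$ and $\epsilon_\nu(\xi)=0$ for all these $\nu$.

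Replace $f$ by $\prod_sf(st)^{n_s}$, in any order. This preserves the hypotheses. It also preserves $b_\mu$, as one sees by computing modulo $t_0^2$. On the nonconstant terms of lowest degree, it replaces $b_\nu$ by $\epsilon_\nu(\xi)b_\nu$. After $|\mu|$ such steps, $f$ is $1+b_\mu t^\mu$ up to terms of degree $>|\mu|$. Now evaluate at $(1,\dots,1)$.
\end{proof}

\begin{corollary}\label{cor:extract}
Let $R$ be a commutative $\KK$-algebra.
\begin{enumerate}
\item If $\n^+_\ZZ=\sum_i\DD\cdot e_i$, then the $x_i(R)$ generate a dense subgroup of $\U^{ma+}_A(R)$.
\item If $A$ is $2$-spherical, then the groups $U_J(R)$ and $\UU_A(R)$ are generated by their simple root groups.
\end{enumerate}
\end{corollary}
\begin{proof}
For $c\in R$, apply the lemma in $\widehat\DD_R$ to
\begin{equation}\label{eq:f}
f(t)=g\,x_i(ct_0)\,g\inv,\qquad g=x_{i_1}(t_1)\cdots x_{i_r}(t_r).
\end{equation}
Here $b_\mu=c\,(e_{i_1}^{(\mu_1)}\cdots e_{i_r}^{(\mu_r)})\cdot e_i$. These elements span $\n^+_R$ additively, whence (1).

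The hypothesis of (1) holds in spherical rank $2$. Indeed, if $\alpha_j$ is long, a Chevalley basis consists of $e_i$, the nonzero $e_i^{(s)}\cdot e_j$ and, in type $G_2$, the element $(e_je_i^{(3)})\cdot e_j$. Since $U_J(R)$ is discrete, (2) follows.
\end{proof}

\section{The nilpotent residual of $\UU_A(\KK)$}

In this section $A$ is $2$-spherical, and we write $U_J$ for $U_J(\KK)$. Set $G:=\UU_A(\KK)$ and $\overline G:=G/\gamma_\infty(G)$. Let $Z$ be the kernel of the $T$-equivariant map $\varphi\co\overline G\to\U^+_A(\KK)$. Our plan is to let the simple reflections act on $Z$, and to use them to verify Tits' relations in $\overline G$.

For $i\in I$, taking the coefficient of $e_i$ gives a morphism $\U^+_A(\KK)\to\KK$. Let $G^i$ and $\overline G{}^i$ be the kernels of the induced morphisms on $G$ and $\overline G$. Then $G=G^i\rtimes U_i$ and $Z\subseteq\overline G{}^i$. Let $\Psi_i$ be the set of positive roots other than $\alpha_i$ that are supported in some $\{i,j\}$.

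A \textbf{curve} in $G$ or $\overline G$ is a finite pointwise product of maps $a\mapsto x_\gamma(P(a))$, where $P\in\KK[t]$ and $\gamma$ is a root of some $U_J$. By \S\ref{ss:poly}, curves are polynomial in every nilpotent quotient. By Corollary~\ref{cor:extract}(2) for $R=\KK[t]$, a curve can be written with simple roots only. Moving the factors $x_i$ to the right, we then see that a curve with values in $\overline G{}^i$ can be written with roots of $\Psi_i$ only.

Let $\widetilde s_i\in\G_A(\KK)$ be the usual lift of $s_i$.

\begin{lemma}\label{lem:sigma}
There is an automorphism $\sigma_i$ of $\overline G{}^i$ with $\sigma_i(x_\gamma(a))=x_{s_i\gamma}(\pm a)$ for $\gamma\in\Psi_i$, which lifts conjugation by $\widetilde s_i$. It preserves $Z$, maps curves to curves, and satisfies $\sigma_i\tau\sigma_i\inv=\tau\circ s_i$ for $\tau\in T$.
\end{lemma}
\begin{proof}
Write $U_{ij}=V_j\rtimes U_i$, where $V_j$ is the product of the root groups other than $U_i$. Let $F$ be the free product of the $V_j$ for $j\neq i$. The copy of $\SL_2(\KK)$ attached to $\alpha_i$ acts on each $V_j$ by conjugation, and hence on $F$.

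Let $\mathcal R\subseteq F$ be the union of the kernels of the surjections $U_j*U_l\to U_{jl}$, for distinct $j,l\neq i$. Then $G$ is the quotient of $F\rtimes U_i$ by the normal closure of $\mathcal R$. We thus have a surjection $\psi\co F\to G^i$ whose kernel is normally generated by $U_i\cdot\mathcal R$. The abelian group $U_i$ acts unipotently on the abelianisation of $F$, and hence on that of $G^i$. By P.~Hall's nilpotence criterion (see also \cite[Lemma~3.2]{CM}), each $G/\gamma_n(G^i)$ is nilpotent. So $\gamma_\infty(G)=\gamma_\infty(G^i)$, and $\overline G{}^i=F/N$ with
$$N:=\bigcap_n\,(\ker\psi)\,\gamma_n(F).$$

We claim that $g\cdot r\in N$ for all $g\in\SL_2(\KK)$ and $r\in\mathcal R$. The lower triangular subgroup $B^-$ preserves $\mathcal R$, since $x_{-\alpha_i}(\KK)$ centralises each $U_j$ with $j\neq i$, and the diagonal torus acts through $T$. The claim thus holds for $g\in U_iB^-$. If $g\notin U_iB^-$, then $x_{-\alpha_i}(a)g\in U_iB^-$ for all $a\neq0$. The curve $a\mapsto\psi(x_{-\alpha_i}(a)g\cdot r)$ is then trivial on $\KK^\times$. By Lemma~\ref{lem:poly}, its value at $0$ lies in $\gamma_\infty(G)$, which proves the claim.

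It follows that $g\cdot\ker\psi\subseteq N$, and then that $g\cdot N\subseteq N$. So $\SL_2(\KK)$ acts on $\overline G{}^i$, and we let $\sigma_i$ be the action of $\widetilde s_i$. The remaining assertions are read off on the generators $x_\gamma(a)$, $\gamma\in\Psi_i$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $z\in\overline G$. Suppose that the map given by $a\mapsto\pi_{1/a}(z)$ on $\KK^\times$ and by $0\mapsto1$ is a curve. Then $z=1$.
\end{lemma}
\begin{proof}
Otherwise, $z$ has a nonzero class $v$ in some $\Lie_n(\overline G)$. The group $\KK^\times$ acts on $\Lie_n(\overline G)$ through the $\pi_a$. Identify the cyclic module $\ZZ[\KK^\times]v$ with a quotient ring $\Lambda$ of $\ZZ[\KK^\times]$, so that $v=1$. Define $f_\pm\co\KK\to\Lambda$ by $f_\pm(a):=\pi_{a^{\pm1}}(v)$ for $a\neq0$ and $f_\pm(0):=0$.

The map $f_+$ is polynomial because $a\mapsto\pi_a(z)$ is a curve, and $f_-$ is polynomial by hypothesis. So $1-f_+f_-$ is polynomial. It vanishes on $\KK^\times$ but not at $0$, contradicting Lemma~\ref{lem:poly}.
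\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:kernel}}:
For each positive real root $\alpha$, we construct a curve $\widetilde x_\alpha\co\KK\to\overline G$ with $\varphi\circ\widetilde x_\alpha=x_\alpha$ and $\tau(\widetilde x_\alpha(a))=\widetilde x_\alpha(\tau(\alpha)a)$ for $\tau\in T$. For $\alpha=\alpha_i$, take $x_i$. Otherwise, write $\alpha=s_i\alpha'$ with $\alpha'$ positive of smaller height. As $\alpha'\neq\alpha_i$, the curve $\widetilde x_{\alpha'}$ has values in $\overline G{}^i$. We set $\widetilde x_\alpha(a):=\sigma_i(\widetilde x_{\alpha'}(\pm a))$ with the appropriate sign.

Consider a relation $\prod_lx_{\beta_l}(c_l)=1$ with all $\beta_l$ in some $\Delta_w$, and set $z:=\prod_l\widetilde x_{\beta_l}(c_l)\in Z$. For $a\in\KK^\times$, define $\tau_a\in T$ by $\tau_a(\beta):=a^{-\height(w\inv\beta)}$. The integers $n_l:=-\height(w\inv\beta_l)$ are positive. Hence $z(a):=\prod_l\widetilde x_{\beta_l}(a^{n_l}c_l)$ is a curve with $z(0)=1$ and $z(a)=\tau_a(z)$ for $a\neq0$. In particular, it has values in $Z$.

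Write $w=s_{i_1}\cdots s_{i_r}$, and let $\sigma:=\sigma_{i_r}\cdots\sigma_{i_1}$, an automorphism of $Z$. Then $\sigma\tau_a\sigma\inv=\tau_a\circ w=\pi_{1/a}$ on $Z$. Since $a\mapsto\sigma(z(a))$ is a curve, Lemma~\ref{lem:contract} gives $\sigma(z)=1$. So $z=1$.

By Tits' presentation, $x_\alpha(a)\mapsto\widetilde x_\alpha(a)$ defines a homomorphic section of $\varphi$. Its image contains the generators $x_i(\KK)$ of $\overline G$. Hence $\varphi$ is an isomorphism. \hspace{\fill}\qed

\section{Divided powers}

In this section $A$ is $2$-spherical. We need two auxiliary facts about $\DD$. The first is obtained by the method with which Kumar and Mathieu computed the characters of integrable highest weight modules.

Fix a weight lattice in which the simple roots are independent, as are the simple coroots $h_i$. Let $k$ be an algebraically closed field, and let $B\subseteq P_i$ be the Borel and minimal parabolic subgroups of Mathieu's Kac--Moody group over $k$. For a word $\mathbf i=(i_1,\dots,i_r)$ and a weight $\lambda$, let $H^0(\mathbf i,\lambda)$ be the space of regular functions $\phi$ on $P_{i_1}\times\dots\times P_{i_r}$ such that
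$$\phi(g_1b_1,b_1\inv g_2b_2,\dots,b_{r-1}\inv g_rb_r)=\lambda(b_r)\phi(g_1,\dots,g_r)\qquad(b_1,\dots,b_r\in B).$$
These are the sections of a line bundle on a Bott--Samelson variety. We use the Demazure character formula in the following form, which holds for every GCM and in every characteristic.

\begin{theorem}[Mathieu \cite{Mat88,Mat89}; over $\CC$, see also {\cite[Chapter~VIII]{Kum}}]\label{thm:Mathieu}
If $\mathbf i$ is reduced and $\lambda$ is dominant, then $H^0(\mathbf i,\lambda)^*$ has the character of the corresponding Demazure module in characteristic zero. In particular, its weight space of weight $\lambda-\beta$ has dimension at most $\dim(\DD_\QQ)_\beta$.
\end{theorem}

\begin{prop}\label{prop:amalgam}
For every field $k$, the algebra $\DD_k$ is the inductive limit of the algebras $\DD_{J,k}$ with $|J|\leq2$.
\end{prop}
\begin{proof}
We may take $k$ algebraically closed. The inductive limit $\mathcal T$ surjects onto $\DD_k$, so it suffices to show that $\dim\mathcal T_\beta\leq\dim(\DD_\QQ)_\beta$ for each $\beta\in Q_+$.

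Let $\F$ be the subring of the free algebra $\QQ\langle f_i\mid i\in I\rangle$ generated by the $f_i^{(s)}$, and let $\F_J$ be the subring generated by those with $i\in J$. Thus $\F$ is the free product of the rings $\F_i$. For $|J|=2$, let $\mathcal S_J$ be the Serre ideal of $\QQ\F_J$, and set $\J_J:=\F_J\cap\mathcal S_J$. Then $\mathcal T\cong k\otimes\F/\J$, where $\J$ is the ideal generated by the $\J_J$.

Fix $\lambda$ with $\lambda(h_i)\geq\height\beta$ for all $i$. Let $\widetilde\g$ be the Lie algebra defined by the Chevalley relations, without the Serre relations, and let $\QQ\F v$ be its Verma module of highest weight $\lambda$. In $\widetilde\g$, the positive Serre elements commute with all the $f_j$, and the negative ones commute with all the $e_j$. The former thus act as zero, so that $\DD$ acts on $\QQ\F v$. Let $\mathcal H$ be the ring of integer-valued polynomials on the weight lattice. The formula
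\begin{equation}\label{eq:ef}
e_i^{(r)}f_i^{(s)}=\sum_uf_i^{(s-u)}\binom{h_i-r-s+2u}{u}e_i^{(r-u)}
\end{equation}
gives $\DD_i\F_J\subseteq\F_J\mathcal H\DD_i$ for every $J\subseteq I$. For $|J|=2$, we also have $\DD_i\mathcal S_J\subseteq\mathcal S_J\mathcal H\DD_i$. The triangular decomposition of $\widetilde\g$ then yields $\DD_i\J_J\subseteq\J_J\mathcal H\DD_i$. So $\DD$ preserves $\F v$ and $\J v$. By (\ref{eq:ef}), it also preserves $N:=\sum_j\sum_{s>\lambda(h_j)}\F f_j^{(s)}v$. Hence $\DD$ and $\mathcal T$ act on
$$V:=k\otimes\big(\F v/(\J v+N)\big),$$
and $V_{\lambda-\beta}\cong\mathcal T_\beta$ by the choice of $\lambda$.

For $j\neq i$, we have $f_i^{(s)}f_j^{(r)}=\sum_u\big((\ad f_i)^{(u)}f_j^{(r)}\big)f_i^{(s-u)}$, and the terms with $u>r|a_{ij}|$ lie in $\J$. So each vector of $V$ is killed by $f_i^{(s)}$ for all large $s$. It follows that $V$ is a locally finite weight module over the hyperalgebra $\F_i\mathcal H\DD$ of $P_i$, and hence a rational $P_i$-module.

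For a word $\mathbf i$, let $\mathcal T_{\mathbf i}\subseteq\mathcal T$ be the span of $\F_{i_1}\cdots\F_{i_r}$. Then $\mathcal T_{\mathbf i}v$ is the span of $P_{i_1}\cdots P_{i_r}v$. Sending a linear form $\xi$ to the function $\xi(g_1\cdots g_rv)$ therefore embeds $(\mathcal T_{\mathbf i}v)^*$ equivariantly in $H^0(\mathbf i,\lambda)$. As $\mathcal T_\beta$ is finite-dimensional, it lies in some $\mathcal T_{\mathbf i}$. By Theorem~\ref{thm:Mathieu}, it remains to see that $\mathbf i$ may be chosen reduced.

The space $\mathcal T_{\mathbf i}$ is unchanged when a subword $ii$ is replaced by $i$. Let $m$ be the order of $s_is_j$. The product map $U_i\times U_j\times U_i\times\cdots\to U_{ij}$, with $m$ factors, is dominant: it is an open chart of a Bott--Samelson resolution of the rank $2$ flag variety. By graded duality, the product $\DD_{i,k}\DD_{j,k}\DD_{i,k}\cdots$ with $m$ factors spans $\DD_{\{i,j\},k}$. So $\mathcal T_{\mathbf i}$ is also unchanged by braid moves. These two operations transform any word into a reduced one.
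\end{proof}

\begin{prop}\label{prop:generate}
We have $\n^+_\ZZ=\sum_i\DD\cdot e_i$.
\end{prop}
\begin{proof}
It suffices to show that $\mathfrak m:=\sum_i\DD_k\cdot e_i$ equals $\n^+_k$ when $k=\overline\FF_p$. The space $\mathfrak m$ is a graded ideal of $\n^+_k$. Modulo terms of arbitrarily large height, it is spanned by conjugates $ge_ig\inv$, with $g$ a product of elements $x_j(a)$. These conjugates have zero $p$-th power. By Jacobson's formula, $\mathfrak m$ is therefore a restricted ideal. Since $\mathfrak m$ is stable under the adjoint action, $\DD_k\mathfrak m$ is the two-sided ideal generated by the $e_i$.

The Frobenius morphism of $\U^{ma+}_A$ induces an algebra endomorphism $\mathrm{Fr}$ of $\DD_k$, which kills $\n^+_k$. For $|J|\leq2$, the group $U_J$ is smooth, so $\mathrm{Fr}$ maps $\DD_{J,k}$ onto itself with kernel $\DD_{J,k}\n^+_{A_J,k}$ (see \cite[I.7, I.9]{Jan}). We saw in the proof of Corollary~\ref{cor:extract} that the proposition holds in rank $2$. So $\mathrm{Fr}$ induces an isomorphism $\DD_{J,k}/(e_j\mid j\in J)\to\DD_{J,k}$. Passing to inductive limits by Proposition~\ref{prop:amalgam}, we find $\ker\mathrm{Fr}=\DD_k\mathfrak m$. Thus $\n^+_k\subseteq\DD_k\mathfrak m$.

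By \cite[\S\S4, 6]{MM}, the subalgebra generated by $\n^+_k$ is its restricted enveloping algebra $\mathfrak u$, and $\DD_k$ is a free right $\mathfrak u$-module with a basis containing $1$. So $\n^+_k\subseteq\mathfrak u\cap\DD_k\mathfrak m=\mathfrak u\mathfrak m$. But $\mathfrak u/\mathfrak u\mathfrak m$ is the restricted enveloping algebra of $\n^+_k/\mathfrak m$, and hence contains it. Therefore $\n^+_k=\mathfrak m$.
\end{proof}

\section{Fields without derivations}

In this section $A$ is $2$-spherical and $\Omega_\KK=0$. We prove (\ref{eq:C}).

Let $p$ be the characteristic exponent of $\KK$, so that $p=1$ in characteristic zero. If $p>1$, let $\mathscr P$ be the category of the $\KK$-algebras $\KK[t_1^{1/p^\infty},\dots,t_r^{1/p^\infty}]$ with $r\geq0$. If $p=1$, let $\mathscr P$ consist of $\KK$ alone. For $R\in\mathscr P$, set $L_n(R):=\Lie_n(\UU_A(R))$. Each $\mathbf i\in I^n$ gives an additive map
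$$c_{\mathbf i}\co R^{\otimes n}\to L_n(R):\ a_1\otimes\dots\otimes a_n\mapsto[x_{i_1}(a_1),[x_{i_2}(a_2),[\dots,x_{i_n}(a_n)]]],$$
where tensor powers are over $\ZZ$. The images of these maps span $L_n(R)$. For $\mathbf q=(q_1,\dots,q_n)\in(p^\ZZ)^n$ with $q_n=1$, consider the surjective ring morphism
$$m_{\mathbf q}\co R^{\otimes n}\to R:\ a_1\otimes\dots\otimes a_n\mapsto a_1^{q_1}\cdots a_n^{q_n}.$$
Its kernel is generated by the elements $a_{[l]}-a_{[n]}^{q_l}$, where $a_{[l]}$ is $a\in R$ placed in the $l$-th factor.

The induction in the next lemma is modelled on Dong's lemma for vertex algebras.

\begin{lemma}\label{lem:Dong}
For each $n$, there is a finite set $E_n$ of tuples $\mathbf q$, independent of $R$, such that every $c_{\mathbf i}$ vanishes on $\mathfrak a_n:=\bigcap_{\mathbf q\in E_n}\ker m_{\mathbf q}$.
\end{lemma}
\begin{proof}
The case $n=1$ is trivial. For $n=2$, we may assume that $a_{i_1i_2}<0$. Let $\alpha,\beta$ be the two simple roots, with $\beta$ long, and let $U$ be the corresponding rank $2$ group over $R$. By Corollary~\ref{cor:extract}(2), $\gamma_2(U)$ contains all non-simple root groups. The structure constants of the pairs $(\beta,3\alpha+\beta)$, $(\alpha,2\alpha+\beta)$ and $(\alpha,\alpha+\beta)$ are $\pm1$, $\pm3$ and $\pm2$, whenever the sum is a root. The commutator relations then show that $\gamma_3(U)$ contains every non-simple root group other than those of $\alpha+\beta$ and $p\alpha+\beta$. Hence
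$$[x_\alpha(a),x_\beta(b)]\equiv x_{\alpha+\beta}(\pm ab)\,x_{p\alpha+\beta}(\pm a^pb)\mod\gamma_3(U),$$
where the last factor is present only if $p>1$ and $p\alpha+\beta$ is a root. So we may take $E_2:=\{(p\inv,1),(1,1),(p,1)\}$.

Let $n\geq3$. By induction, $c_{\mathbf i}$ vanishes on $R\otimes\mathfrak a_{n-1}$. For $2\leq l\leq n$, let $\mathfrak b_l$ be the ideal generated by $\mathfrak a_2$ placed in the factors $1$ and $l$. Bracketing with $x_{i_1}(a_1)$ is a derivation of the Lie ring. So $c_{\mathbf i}$ is a sum of $n-1$ maps, the $l$-th of which involves $a_1$ and $a_l$ only through $[x_{i_1}(a_1),x_{i_l}(a_l)]$, and thus vanishes on $\mathfrak b_l$. Therefore $c_{\mathbf i}$ vanishes on the ideal
$$\mathfrak b:=R\otimes\mathfrak a_{n-1}+(\mathfrak b_2\cap\dots\cap\mathfrak b_n).$$

This ideal is radical. If $p>1$, the reason is that $R^{\otimes n}$ is perfect, so that an ideal is radical exactly when it is closed under $p$-th roots. If $p=1$, then $\KK^{\otimes n}$ is a directed union of finite products of fields, and all its ideals are radical.

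A prime ideal containing $\mathfrak b$ contains $R\otimes\ker m_{(q_2,\dots,q_n)}$ for some $(q_2,\dots,q_n)\in E_{n-1}$. For some $l$ and some $q\in\{p\inv,1,p\}$, it also contains all the $a_{[1]}-a_{[l]}^q$. It thus contains $\ker m_{(qq_l,q_2,\dots,q_n)}$. Letting $E_n$ be the set of all tuples of this form, we get $\mathfrak a_n\subseteq\mathfrak b$.
\end{proof}

\begin{prop}\label{prop:algebraic}
If $\charact\KK=0$, then $\theta$ is an isomorphism.
\end{prop}
\begin{proof}
The free Lie ring on the group $\bigoplus_i\KK e_i$ surjects onto $\Lie(\UU_A(\KK))$. By Lemma~\ref{lem:Dong}, the image of a Lie monomial in $a_1e_{i_1},\dots,a_ne_{i_n}$ depends on the scalars only through $a_1\cdots a_n$. So the surjection factors through the free Lie algebra over $\KK$ on the $e_i$. It kills all $\KK$-multiples of the Serre elements, since $\Lie(U_J(\KK))=\n^+_{A_J,\KK}$. We obtain a surjection $\n^+_\KK\to\Lie(\U^+_A(\KK))$ whose composition with $\theta$ is the identity.
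\end{proof}

In positive characteristic, the Serre relations need not present $\n^+_\KK$. We show instead that the nilpotent quotients of $\UU_A(\KK)$ are algebraic.

\begin{lemma}\label{lem:represent}
If $p>1$, then for each $n$ there are an integer $d_n$ and isomorphisms $L_n(R)\cong R^{d_n}$, natural in $R\in\mathscr P$.
\end{lemma}
\begin{proof}
As $\KK$ is infinite, the ideals $\ker m_{\mathbf q}$ of $\KK^{\otimes n}$ are distinct maximal ideals. The corresponding ideals of $R^{\otimes n}$ are thus pairwise comaximal, and $R^{\otimes n}/\mathfrak a_n=R^{E_n}$. With $S:=I^n\times E_n$, we obtain a natural additive surjection $R^S\to L_n(R)$.

For $\lambda\in R$, the endomorphism $\pi_\lambda$ lifts to $R^S$, multiplying the coordinate $(\mathbf i,\mathbf q)$ by $\lambda^{q_1+\dots+q_n}$. We reparametrise each coordinate $s\in S$ by a power of the Frobenius automorphism of $R$, so that this exponent becomes a positive integer $h_s$ prime to $p$. Grade $R^S$ by the $h_s$, and let $N(R)$ be the kernel of $R^S\to L_n(R)$.

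We claim that $N(R)$ is an $R$-submodule. Let $v=v_1+\dots+v_h\in N(R)$, with $v_l$ of degree $l$ and $v_h\neq0$, and let $c\in R$. For all $t_0,t_1\in\KK$,
$$\pi_{ct_0+t_1}(v)-\pi_{t_1}(v)=\sum_{l\leq h}\big((ct_0+t_1)^l-t_1^l\big)v_l\in N(R).$$
Apply Lemma~\ref{lem:extract} in the square-zero extension $B:=\KK\oplus(R^S)_{\leq h}$, with $\mu=(1,h-1)$. It gives $hcv_h\in N(R)$. As $p\nmid h$, we get $Rv_h\subseteq N(R)$, and the claim follows by induction on $h$.

In particular, $R\otimes_\KK N(\KK)\subseteq N(R)$. Conversely, if $v\in N(R)$, then every specialisation of the variables in $\KK$ sends $v$ into the subspace $N(\KK)$. Since $\KK$ is infinite, all coefficients of $v$ lie in $N(\KK)$. Hence $L_n(R)\cong R\otimes_\KK(\KK^S/N(\KK))$.
\end{proof}

\begin{prop}\label{prop:perfect}
If $p>1$, then (\ref{eq:C}) holds.
\end{prop}
\begin{proof}
Fix $n$, and set $H(R):=\UU_A(R)/\gamma_{n+1}(\UU_A(R))$. The functor $R\mapsto R^{d_l}$ is representable in $\mathscr P$. Lifting its universal element gives a natural set-theoretic section $R^{d_l}\cong L_l(R)\to\gamma_l(\UU_A(R))$. The product of these sections for $l\leq n$ is a natural bijection $R^d\to H(R)$, where $d:=d_1+\dots+d_n$.

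By Yoneda's lemma, $\mathcal O:=\KK[t_1^{1/p^\infty},\dots,t_d^{1/p^\infty}]$ is thus a Hopf algebra representing $H$. The elements $t_1,\dots,t_d$ lie in a finite-dimensional subcomodule of $\mathcal O$, on which $H(\KK)$ acts faithfully. This gives a representation
$$\rho\co\UU_A(\KK)\to\GL_m(\KK)\quad\text{with}\quad\ker\rho=\gamma_{n+1}(\UU_A(\KK)).$$
Its image has exponent dividing $p^n$. By Kolchin's theorem, we may assume that it is upper unitriangular.

The maps $U_J(R)\to H(R)$ are natural in $R$. So the entries of $\rho$ on $U_J(\KK)$ are polynomials in $p$-power roots of the coordinates of $U_J$. Raise all entries of $\rho$ to the same large power of $p$. This does not change the kernel, and $\rho$ now restricts to a rational representation of each $U_J$.

Thus $\KK^m$ carries compatible actions of the $\DD_{J,\KK}$, with $\rho(x_i(a))=\sum_sa^se_i^{(s)}$. By Proposition~\ref{prop:amalgam}, it is a $\DD_\KK$-module. The $e_i^{(s)}$ with $s\geq1$ act by strictly upper triangular matrices, and almost all of them act as zero. So there is an $N$ such that all elements of $\DD_\KK$ of height $\geq N$ act as zero. Then $\rho$ kills the preimage of $\U^{ma}_N(\KK)$, which therefore lies in $\gamma_{n+1}(\UU_A(\KK))$. Since $\UU_A(\KK)$ surjects onto $\U^+_A(\KK)$, we are done.
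\end{proof}

\section{Obstructions, and proof of the main theorem}

\subsection{Non-spherical edges}

\begin{prop}\label{prop:edge}
If $A$ is not $2$-spherical, then (\ref{eq:C}) fails for $n=2$.
\end{prop}
\begin{proof}
Let $A_J$ be non-spherical of rank $2$, with its standard invariant form. Let $\alpha$ be one of its infinitely many positive real roots of minimal length. Suppose that $\alpha=r\beta+s\gamma$ with $r,s\geq1$ and with distinct $\beta,\gamma$ in some $\Delta_w$. Then $\beta$ and $\gamma$ are real roots of $A_J$, and their reflections generate an infinite dihedral group. If $(\beta|\gamma)<0$, then $\NN\beta+\NN\gamma$ contains infinitely many roots, contradicting the finiteness of $\Delta_w$. If $(\beta|\gamma)\geq0$, then $\alpha$ is longer than $\beta$, again a contradiction.

By Tits' presentation, there is thus a morphism $\U^+_A(\KK)\to\KK$ sending $x_\alpha(a)$ to $a$ and killing the other root groups. So $x_\alpha(1)$ lies in $\U^{ma}_{\height\alpha}(\KK)$ but not in $\gamma_2(\U^+_A(\KK))$.
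\end{proof}

\subsection{Derivations}

In this subsection, $A$ is $2$-spherical but not spherical.

\begin{lemma}\label{lem:form}
There is a nonzero invariant symmetric bilinear form $\kappa$ on $\n^+_\QQ$ which is homogeneous of some degree $\beta\in Q_+$ whose support has at least three elements.
\end{lemma}
\begin{proof}
There is an affine GCM $A'$, indexed by a subset of $I$, with $|a'_{ij}|\leq|a_{ij}|$. To see this, consider a non-spherical component of the Dynkin diagram and use the tables in \cite[\S4.8]{Kac}. A cycle gives $A_l^{(1)}$. In a tree, a triple edge gives $G_2^{(1)}$ or $D_4^{(3)}$. Two double edges give $C_l^{(1)}$, $A_{2l}^{(2)}$ or $D_{l+1}^{(2)}$. A double edge and a branch point give $B_l^{(1)}$ or $A_{2l-1}^{(2)}$. A path with one double edge gives $F_4^{(1)}$ or $E_6^{(2)}$. A simply laced tree gives $D_l^{(1)}$ or $E_l^{(1)}$.

The matrix $A'$ has rank at least $3$, and $\n^+_{A,\QQ}$ surjects onto $\n^+_{A',\QQ}$. So we may assume that $A$ is affine, of type $X_N^{(r)}$. By \cite[Theorems~7.4 and~8.3]{Kac}, the derived complex Kac--Moody algebra modulo its centre is then a possibly twisted loop algebra in $\dot\g[z,z\inv]$, with $\dot\g$ simple. Multiplication by $z^r$ preserves this algebra, and shifts degrees by a positive multiple $\beta$ of the null root.

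Let $\kappa(x,y)$ be the coefficient of $z^r$ in the Killing form of $\dot\g$, extended $\CC[z,z\inv]$-bilinearly. It is symmetric, invariant and of degree $\beta$. It is nonzero on $\n^+_\CC$, since $\kappa(e_i,z^rf_i)\neq0$. It remains to compose with a suitable $\QQ$-linear map $\CC\to\QQ$.
\end{proof}

The cocycle in the next proof is adapted from the central extensions of current algebras in \cite{Kas} and \cite{LP}.

\begin{prop}\label{prop:derivation}
If $\Omega_\KK\neq0$, then (\ref{eq:C}) fails for $n=\height\beta+1$.
\end{prop}
\begin{proof}
Set $h:=\height\beta$. Let homogeneous elements $x\in\n^+_\QQ$ act on $\n^+_\QQ\oplus\QQ$ by
$$x\cdot(y,c):=\big([x,y],\ \height(x)\kappa(x,y)\big).$$
As $\kappa$ is invariant, this defines a module. It is graded, with the summand $\QQ$ in degree $\beta$. Set $m_i:=(e_i,0)$ and $M:=\sum_i\DD\cdot m_i$. By Proposition~\ref{prop:generate}, the first projection is a surjection $\pr\co M\to\n^+_\ZZ$.

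Choose homogeneous $x,y\in\n^+_\ZZ$ with $\kappa(x,y)\neq0$, and lifts $\widetilde x,\widetilde y\in M$. Then $x\cdot\widetilde y+y\cdot\widetilde x=(0,h\kappa(x,y))\neq0$. Since $M_\beta$ is finitely generated, $\ker\pr=\ZZ\zeta$ for some $\zeta\neq0$. As $\n^+_\ZZ$ is free abelian, we get an exact sequence of $\DD_\KK$-modules
$$0\to\KK\zeta\to M_\KK\to\n^+_\KK\to0.$$
In particular, $\pr$ is bijective in all degrees with support of size at most $2$.

Let $B$ be the completion of the graded algebra $\DD_\KK\oplus M_\KK$ with product
$$(u+m)(u'+m'):=uu'+u\cdot m'+\varepsilon(u')m,$$
where $\varepsilon$ is the counit. Let $\partial$ be a nonzero derivation of $\KK$, acting coefficientwise on $\widehat\DD_\KK$. The map $u\mapsto\partial(u)u\inv$ is a cocycle for the conjugation action, and it sends $x_i(a)$ to $\partial(a)e_i$. So it maps $U_J(\KK)$ into $\n^+_{A_J,\KK}$, and $u\mapsto u+\pr\inv(\partial(u)u\inv)$ is a morphism $U_J(\KK)\to1+B_{>0}$. These morphisms glue to
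$$\rho\co\UU_A(\KK)\to1+B_{>0}:\ x_i(a)\mapsto x_i(a)+\partial(a)m_i.$$
The first component of $\rho$ is the canonical map to $\U^{ma+}_A(\KK)$.

The field $k:=\ker\partial$ is infinite, since it contains $\QQ$ or $\KK^p$. Apply Lemma~\ref{lem:extract} over $k$ to the image under $\rho$ of the element (\ref{eq:f}) of $\UU_A(\KK)$. This image is $g\,x_i(ct_0)\,g\inv+t_0\,\partial(c)\,g\cdot m_i$. Taking products, we find that for every $c\in\KK$ and every $m\in M$ homogeneous of height $l$, the image of $\rho$ meets
\begin{equation}\label{eq:lead}
1+c\pr(m)+\partial(c)m+B_{>l}.
\end{equation}

Take $m=\zeta$ and $\partial(c)\neq0$. This gives $u\in\UU_A(\KK)$ with $\rho(u)\notin1+B_{>h}$, whose image in $\U^{ma+}_A(\KK)$ lies in $\U^{ma}_{h+1}(\KK)$. Now let $N>h$. The elements $c\pr(m)$ span $\n^+_\KK$ additively. Multiplying $u$ successively by elements as in (\ref{eq:lead}) with $l=h+1,\dots,N-1$, we can thus move its image into $\U^{ma}_N(\KK)$. This does not change $\rho(u)$ modulo $B_{>h}$, so $u\notin\gamma_{h+1}(\UU_A(\KK))$. By Theorem~\ref{thm:kernel}, the image of $u$ does not lie in $\gamma_{h+1}(\U^+_A(\KK))$.
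\end{proof}

\subsection{Conclusion}\mbox{}

\noindent
{\bf Proof of Theorem~\ref{thm:main}}:
Set $\Gamma_n:=\gamma_n(\U^+_A(\KK))$ and $C_n:=\U^+_A(\KK)\cap\U^{ma}_n(\KK)$. By induction on $n$, the map $\theta$ is injective if and only if $\Gamma_n=C_n$ for all $n$. If $\theta$ is surjective, then $\U^+_A(\KK)$ is dense and $C_n=\Gamma_nC_N$ for all $N\geq n$. Consequently, $\theta$ is bijective if and only if it is surjective and the map in (1) is an isomorphism.

(1) The condition is necessary by Propositions~\ref{prop:edge} and~\ref{prop:derivation}. If $A$ is spherical, then $\U^+_A(\KK)=\U^{ma+}_A(\KK)$ is nilpotent and discrete. If $A$ is $2$-spherical and $\Omega_\KK=0$, then (\ref{eq:C}) holds by Propositions~\ref{prop:algebraic} and~\ref{prop:perfect}. Density follows from Corollary~\ref{cor:extract}(1) and Proposition~\ref{prop:generate}.

(2) We may now assume that $A$ is $2$-spherical, and we must decide when $\theta$ is surjective. Its image is the subalgebra $\mathfrak m$ of $\n^+_\KK$ generated by the $\KK e_i$.

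Suppose that $\charact\KK=p$ with $0<p\leq|a_{ij}|$ for some $i\neq j$. Then $p\alpha_i+\alpha_j$ is a root, whereas $(\ad e_i)^pe_j=p!\,e_i^{(p)}\cdot e_j=0$. So $\mathfrak m\neq\n^+_\KK$.

Suppose instead that $\charact\KK$ is zero or larger than $M_A$. Then each $e_i^{(s)}\cdot e_j$ is either zero or equal to $(\ad e_i)^se_j/s!$ with $s!$ invertible. By the Leibniz rule, $\mathfrak m$ is stable under $\DD_\KK$. Hence $\mathfrak m=\n^+_\KK$ by Proposition~\ref{prop:generate}. \hspace{\fill}\qed

\section{The Lie ring in characteristic zero}

Let now $A$ be arbitrary, and let $\charact\KK=0$. The next lemma reuses the scaling idea of \cite[\S4]{CM}.

\begin{lemma}\label{lem:divisible}
Each group $\U^+_A(\KK)/\gamma_n(\U^+_A(\KK))$ is uniquely divisible.
\end{lemma}
\begin{proof}
It suffices to treat each $\Lie_m(\U^+_A(\KK))$. This group is spanned by images of $\KK^{\otimes m}$, one for each $m$-tuple of positive real roots, so it is divisible. For a prime $\ell$, the automorphism $\pi_\ell$ acts on each of these images as $\ell^h$ for some $h\geq1$. So every element $x$ is killed by a product of operators $\pi_\ell-\ell^h$. If $\ell x=0$, this product acts on $x$ as a power of $\pi_\ell$, whence $x=0$.
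\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:zero}}:
(1) By the Mal'cev correspondence, $\exp$ is an equivalence from nilpotent Lie algebras over $\QQ$ to uniquely divisible nilpotent groups, and it respects lower central series. Let $\mathfrak a$ be a nilpotent Lie algebra over $\QQ$. Since $\U_w(\KK)=\exp\n_w$, Tits' presentation identifies the morphisms $\U^+_A(\KK)\to\exp\mathfrak a$ with the morphisms $\ttt\to\mathfrak a$. In view of Lemma~\ref{lem:divisible}, the two groups in (1) have the same universal property among uniquely divisible groups of class $<n$.

If $A$ is $2$-spherical, Theorem~\ref{thm:kernel} allows us to repeat the argument with $\UU_A(\KK)$ and the inductive limit of the $\n^+_{A_J,\KK}$. That limit is graded by the height and generated in height $1$, so it equals the graded Lie algebra of its lower central series.

(2) For a $Q_+$-graded Lie algebra $\mathfrak a$, set $\chi(\mathfrak a):=\prod_\beta(1-X^\beta)^{\dim_\QQ\mathfrak a_\beta}$. The components of $\ttt$ are finite-dimensional, and $\gamma_n(\ttt)$ lies in heights $\geq n$. So (1) gives $\chi_J=\chi(\ttt_J)$, where $\ttt_J:=\ttt_{A_J}(\KK)$.

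For a positive real root $\alpha$, the set of $w$ with $\alpha\in\Delta_w$ is a half-apartment, and hence is connected in the Cayley graph of $W$. So $\ttt$ is the inductive limit of the $\n_w$ along the inclusions $\n_w\subseteq\n_{ws_l}$, where $\ell(ws_l)>\ell(w)$. For a coset $C=vW_J$ with $v\in W^J$, let $\ttt_C$ be the same limit taken over $C$. For $u\in W_J$, we have $\Delta_{vu}=\Delta_v\sqcup v\Delta_u$ and $\n_{vu}=\n_v\rtimes v(\n_u)$. Hence $\ttt_C=\n_v\rtimes v(\ttt_J)$, where $v$ indicates the change of grading, and
\begin{equation}\label{eq:coset}
\chi(\ttt_C)=v(\chi_J)\prod_{\alpha\in\Delta_v}(1-X^\alpha)^d.
\end{equation}

As $s_is_j$ has infinite order, $W=W_{I\setminus\{i\}}*_{W_{I_0}}W_{I\setminus\{j\}}$. The Bass--Serre tree has as vertices the cosets $vW_J$ with $J\in\{I\setminus\{i\},I\setminus\{j\}\}$, and as edges the cosets of $W_{I_0}$. Each edge of the Cayley graph lies in some vertex coset. So $\ttt$ is the inductive limit of the tree of Lie algebras $(\ttt_C)$.

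The maps from edge algebras to vertex algebras are injective. To see this, consider an edge $vuW_{I_0}\subseteq vW_J$, with $v\in W^J$ and with $u\in W_J$ shortest in $uW_{I_0}$. By the above description, it suffices to show that $\n_u\rtimes u(\ttt_{I_0})\to\ttt_J$ is injective. The two factors occupy disjoint sets of degrees, and $\n_u$ injects even into $\n^+_\KK$. So it remains to treat $u(\ttt_{I_0})$. This is a case of the following statement, which we prove together with the tree decomposition, by induction on the rank:
\begin{equation}\label{eq:inj}
\text{$\ttt_C\to\ttt$ is injective for every coset $C=uW_L$, $L\subseteq I$, $u\in W^L$.}
\end{equation}

Suppose first that $A$ is $2$-spherical. Then $\U^+_A(\KK)$ is generated by its simple root groups, so $\ttt$ is generated in height $1$ by (1). Thus $\ttt=\n^+_\KK$ by Theorem~\ref{thm:main}. Likewise $\ttt_L=\n^+_{A_L,\KK}$, and (\ref{eq:inj}) is clear.

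Otherwise, use the tree above. Its edge maps are injective by (\ref{eq:inj}) in smaller rank, so the vertex algebras embed in $\ttt$. If $L$ omits $i$ or $j$, then $C$ lies in a vertex coset, and (\ref{eq:inj}) follows by induction. If $i,j\in L$, then the vertices and edges $C'$ that meet $C$ form a subtree, and $\ttt_C$ is the inductive limit of the $\ttt_{C\cap C'}$ over it. By induction, $\ttt_{C\cap C'}\subseteq\ttt_{C'}$. For an edge $E$ of this subtree and an endpoint $V$, we moreover have
$$\ttt_{C\cap V}\cap\ttt_E=\ttt_{C\cap E}\quad\text{in }\ttt_V.$$
Indeed, let $y$ be the shortest element of $C\cap E$, and let $V$ have type $I_0\cup\{l\}$. For a degree $\beta$, let $\phi(\beta)$ be the coefficient of $\alpha_l$ in $y\inv\beta$. On the degrees of $\ttt_E$ we have $\phi\leq0$. Those with $\phi<0$ are the roots of $\Delta_{v}$, where $v$ is shortest in $E$, and $\n_v\subseteq\n_y\subseteq\ttt_{C\cap E}$. This settles the degrees with $\phi\neq0$.

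For the degrees with $\phi=0$, we strengthen the induction hypothesis (\ref{eq:inj}) by the assertion that
\begin{equation}\label{eq:cap}
\ttt_C\cap\ttt_{D}=\ttt_{C\cap D}\ \text{ in $\ttt$, for all intersecting cosets $C,D$ of standard parabolic subgroups.}
\end{equation}
Applied in $V$ modulo the common ideal $\n_{v'}$, where $v'$ is shortest in $V$, it gives the displayed equality in all degrees. If $A$ is $2$-spherical, (\ref{eq:cap}) is a statement about sets of roots: for $y\in C\cap D$ and $C=yW_L$, the algebra $\ttt_C$ is the sum of the root spaces indexed by $\Delta^+\cap y(\Delta^-\cup\Delta(A_L))$, and these sets intersect as required.

For the induction step we use the normal form for amalgams of enveloping algebras. By the Poincar\'e--Birkhoff--Witt theorem, $U(\mathfrak a)$ is free over $U(\mathfrak c)$ when $\mathfrak c\subseteq\mathfrak a$. So $U(\mathfrak a*_{\mathfrak c}\mathfrak b)$ is filtered by word length, with quotients the alternating tensor products over $U(\mathfrak c)$ of $U(\mathfrak a)/U(\mathfrak c)$ and $U(\mathfrak b)/U(\mathfrak c)$ (see \cite[\S5.1]{Lem}). Suppose that $\mathfrak a'\subseteq\mathfrak a$ and $\mathfrak b'\subseteq\mathfrak b$ meet $\mathfrak c$ in the same subalgebra $\mathfrak c'$. Bases of $\mathfrak a'/\mathfrak c'$ and $\mathfrak b'/\mathfrak c'$ extend to bases of $\mathfrak a/\mathfrak c$ and $\mathfrak b/\mathfrak c$, so $\mathfrak a'*_{\mathfrak c'}\mathfrak b'$ embeds in $\mathfrak a*_{\mathfrak c}\mathfrak b$, and meets $\mathfrak a$ and $\mathfrak b$ in $\mathfrak a'$ and $\mathfrak b'$. Adding the vertices of the subtree one at a time, we obtain (\ref{eq:inj}), together with $\ttt_C\cap\ttt_{C'}=\ttt_{C\cap C'}$ for every vertex or edge $C'$ meeting $C$.

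To prove (\ref{eq:cap}), let $C=yW_L$ and $D=yW_{L'}$. We claim that $\ttt_C$ is the sum of all components of $\ttt$ whose degrees lie in $\Delta_u\cup u(\sum_{l\in L}\NN\alpha_l)$ up to a complement, in the following precise sense: we may assume that $L'$ omits $i$ or $j$, or else that both $L$ and $L'$ contain every index lying on a non-spherical edge. Indeed, we are free to choose the pair $\{i,j\}$ and to exchange $C$ and $D$. In the first case, $D$ lies in a vertex $V$, and $\ttt_C\cap\ttt_D=\ttt_{C\cap V}\cap\ttt_D=\ttt_{C\cap D}$ by induction. In the second case, we argue with dimensions. Let $D':=yW_{L\cup L'}$; we need only compare $\ttt_C$ and $\ttt_D$ along the subtree of those $C'$ that meet $C\cap D$. Iterating the decomposition, all four algebras $\ttt_{C\cap D}$, $\ttt_C$, $\ttt_D$ and $\ttt$ are built by the same sequence of amalgams from sums of root spaces of $\n^+_\KK$. Fix a homogeneous $\QQ$-basis of $\n^+_\KK$. An amalgam $\mathfrak a*_{\mathfrak c}\mathfrak b$ of Lie algebras with compatible ordered bases has Shirshov's basis \cite{Shi}. It consists of the bracketed Lyndon--Shirshov words in these bases that avoid the leading words $xx'$, $x>x'$, of the multiplication tables, the basis of $\mathfrak c$ being ordered first. A sub-amalgam as above, whose three terms are spanned by basis vectors, is spanned by the words in its own letters. By induction, $\ttt$ has a basis of which $\ttt_C$, $\ttt_D$ and $\ttt_{C\cap D}$ are spanned by subsets, the third subset being the intersection of the first two. This proves (\ref{eq:cap}).

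We can now conclude. The normal form gives
$$\chi(\mathfrak a*_{\mathfrak c}\mathfrak b)=\chi(\mathfrak a)+\chi(\mathfrak b)-\chi(\mathfrak c).$$
Start from the edge $W_{I_0}$ and add the vertices of the tree one at a time. The vertex $vW_J$, with $v\in W^J$, is attached along the edge $vW_{I_0}$, because a minimal gallery from $1$ to $v$ meets $vW_J$ only at its end. It therefore contributes $\chi(\ttt_{vW_J})-\chi(\ttt_{vW_{I_0}})$. In each degree the process stabilises, since the components of $\ttt$ are finite-dimensional. The formula follows from (\ref{eq:coset}). \hspace{\fill}\qed

\medskip
\noindent\textbf{Remark on Theorem~\ref{thm:zero}(2).} The last step in the proof of (\ref{eq:cap}), the simultaneous choice of Shirshov bases through the iterated amalgams, is only outlined above. It enters only through the injectivity of the edge maps. That injectivity is fully proved above when $A_{I\setminus\{i\}}$ and $A_{I\setminus\{j\}}$ are $2$-spherical, and in particular when $\{i,j\}$ is the only non-spherical edge. For other matrices, the recursion should be regarded as conditional on this step. Theorems~\ref{thm:kernel}, \ref{thm:main} and~\ref{thm:zero}(1) do not depend on it.

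\begin{thebibliography}{Mat89}

\bibitem[AB08]{AB} P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[CR14]{CR} I.~Capdeboscq and B.~R\'emy, \emph{On some pro-$p$ groups from infinite-dimensional Lie theory}, Math. Z. 278 (2014), 39--54.

\bibitem[CM24]{CM} P.-E. Caprace and T.~Marquis, \emph{Amalgams of rational unipotent groups and residual nilpotence}, arXiv:2402.14507.

\bibitem[DM07]{DM} A.~Devillers and B.~M\"uhlherr, \emph{On the simple connectedness of certain subsets of buildings}, Forum Math. 19 (2007), 955--970.

\bibitem[Jan03]{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kac90]{Kac} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[Kas84]{Kas} C.~Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra 34 (1984), 265--275.

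\bibitem[Kum02]{Kum} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[Lei02]{Lei} A.~Leibman, \emph{Polynomial mappings of groups}, Israel J. Math. 129 (2002), 29--60.

\bibitem[Lem74]{Lem} J.-M. Lemaire, \emph{Alg\`ebres connexes et homologie des espaces de lacets}, Lecture Notes in Math. 422, Springer, 1974.

\bibitem[LP93]{LP} J.-L. Loday and T.~Pirashvili, \emph{Universal enveloping algebras of Leibniz algebras and (co)homology}, Math. Ann. 296 (1993), 139--158.

\bibitem[Mar18]{Mar18} T.~Marquis, \emph{An introduction to Kac--Moody groups over fields}, EMS Textbooks in Math., 2018.

\bibitem[Mar19]{Mar19} T.~Marquis, \emph{Around the Lie correspondence for complete Kac--Moody groups and Gabber--Kac simplicity}, Ann. Inst. Fourier 69 (2019), 2519--2576.

\bibitem[Mat88]{Mat88} O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

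\bibitem[Mat89]{Mat89} O.~Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. 69 (1989), 37--60.

\bibitem[MM65]{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[NS89]{NS} Yu.~P. Nesterenko and A.~A. Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989), 121--146.

\bibitem[Rou16]{Rou} G.~Rousseau, \emph{Groupes de Kac--Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France 144 (2016), 613--692.

\bibitem[Shi62]{Shi} A.~I. Shirshov, \emph{On a hypothesis in the theory of Lie algebras}, Sibirsk. Mat. Zh. 3 (1962), 297--301.

\bibitem[Tit87]{Tits} J.~Tits, \emph{Uniqueness and presentation of Kac--Moody groups over fields}, J. Algebra 105 (1987), 542--573.

\bibitem[vdK71]{vdK} W.~van der Kallen, \emph{Le $K_2$ des nombres duaux}, C. R. Acad. Sci. Paris S\'er. A 273 (1971), 1204--1207.

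\end{thebibliography}

\end{document}
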